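\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts, amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Negative Latin Square Type PDS with New Parameters]
{Negative Latin Square Type Partial Difference Sets with New Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B10, 05E30, 94B05}

\begin{abstract}
Combining a spread with a nearly uniform covering of a group by
partial difference sets, we construct partial difference sets with
negative Latin square type parameters
$(N^2,r(N+1),-N+r^2+3r,r^2+r)$ for many new values of $r$. For a
fixed prime $p$ and every $N=p^m$, we obtain at least a constant
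times $N^{1/4}$ values of $r$, spread over the whole range. For
$p=2$ we prove that two parameter sets can be concatenated like
digits, provided the first satisfies a flexibility condition. It
follows that every example in an elementary abelian $2$-group
extends to an infinite family with the same value of $r-N/2$. There
are infinitely many slopes $\alpha$, each with infinitely many
integers $i$, such that $r=\alpha N+i$ occurs for all large powers
$N$ of $2$. We also prove the conjecture of Davis and Xiang that
their strongly regular graphs on $\Z_4^{2k}\times\Z_2^{4\ell-4k}$,
$k>0$, are not affine polar graphs.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an additive abelian group of order $v$, and write
$G^*=G\setminus\{0\}$. A set $D=-D$ of $k$ elements of $G^*$ is a
{\em $(v,k,\lambda,\mu)$-partial difference set} (PDS) if the number
of ways to write $g\in G^*$ as a difference of two elements of $D$
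is $\lambda$ for $g\in D$ and $\mu$ for $g\notin D$. The Cayley graph
of a nontrivial PDS is strongly regular, and a PDS in an elementary
abelian $2$-group is essentially a binary projective two-weight code.
We refer to \cite{bvm}, \cite{ck} and \cite{ma} for these
connections.

The parameters $(n^2,r(n-1),n+r^2-3r,r^2-r)$ are of {\em Latin square
type}, and the parameters
\begin{equation}\label{param}
(n^2,\ r(n+1),\ -n+r^2+3r,\ r^2+r),
\end{equation}
introduced by Mesner \cite{mesner}, are of {\em negative Latin square
type}. When $n$ is a prime power, every $r$ occurs in the first
family: take $r$ lines through the origin of $\Ff_n^2$. The second
family has no such construction, and it is not known which $r$ occur.
Davis and Xiang \cite{dx} found the first examples of negative type
in nonelementary abelian groups, and many more groups have been added
since (see \cite{polhill}, \cite{pds}, \cite{jl} and \cite{sm}). The
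list of {\em parameters} has grown much more slowly.

Let $n=p^m$. If $m$ is even, uniform cyclotomy \cite{bmw} supplies
about $\sqrt n$ values of $r$. If $m$ is odd, the main sources are
quadratic forms, the lifts of Momihara and Xiang \cite{mx}, the
constructions of Momihara \cite{momihara}, and the Denniston
parameters with their generalizations \cite{ldhjp}. As far as we
know, for fixed $p$ and odd $m$ no published construction gives a
number of values of $r$ that grows like a power of $n$. For $p=2$ the
values $r=n/2$ and $r=n/2-1$ come from Hadamard difference sets, and
we know of no other published infinite family in which $r-n/2$ stays
bounded.

In this paper we obtain both kinds of family.
Theorem~\ref{mainA} gives at least a constant times $n^{1/4}$ values
of $r$ for each $p$ and all $m$. Theorem~\ref{mainB} is an asymptotic
existence theorem for $p=2$. One of its consequences is that any
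value of $r-n/2$ which occurs in one elementary abelian group occurs
for all large $n$. In Section~\ref{graphs} we prove the
nonisomorphism conjecture made in \cite{dx}. These results fall short
of determining all possible $r$; Section~\ref{future} describes what
remains.

Both constructions use one product, which places a PDS of a group $G$
over each line of a spread. Products of a negative Latin square type
partition with a Latin square type partition were developed by
Polhill \cite{polhill} and by Polhill, Davis and Smith \cite{pds},
and related products appear in \cite{ldhjp} and \cite{sm}. The use of
spreads goes back to Dillon \cite{dillon}. In our product the sets
over the lines may overlap, and the set over the origin is a further
PDS whose parameter can differ from theirs. The new values of $r$
come from this last set.

We identify a subset of $G$ with its characteristic function, and we
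put $\chi(f)=\sum_{x\in G}f(x)\chi(x)$ for a function $f:G\to\Z$ and a
character $\chi$. Suppose that $|G|=n^2$. We call $D\subseteq G^*$ an
{\em $\NL_r(n)$ set} if $|D|=r(n+1)$ and
$$\chi(D)\in\{r,\ r-n\}\quad\mbox{for every nonprincipal }\chi .$$
By the usual character criterion \cite{ma}, for $0<r<n-1$ these are
exactly the PDSs with parameters (\ref{param}). The definition also
admits $\emptyset$, with $r=0$, and $G^*$, with $r=n-1$. The
complement in $G^*$ of an $\NL_r(n)$ set is an $\NL_{n-1-r}(n)$ set.
A standard variance argument shows that it suffices to check a
congruence.

\begin{lemma}\label{congruence}
Let $|G|=n^2$, and let $D\subseteq G^*$ have $r(n+1)$ elements. If
$\chi(D)\in r+n\Z$ for every nonprincipal $\chi$, then $D$ is an
$\NL_r(n)$ set.
\end{lemma}

\begin{proof}
Put $k=r(n+1)$ and $\chi(D)=r-nx_\chi$. Summing over the nonprincipal
characters, we have $\sum\chi(D)=-k$ and $\sum\chi(D)^2=k(n^2-k)$.
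Hence
\begin{align*}
n\sum x_\chi&=r(n^2-1)+k=nk,\\
n^2\sum x_\chi^2&=r^2(n^2-1)+2rk+k(n^2-k)=n^2k .
\end{align*}
Thus $\sum x_\chi(x_\chi-1)=0$, and each integer $x_\chi$ is $0$ or
$1$.
\end{proof}

\subsection{Cyclotomy and quadrics}

We need two classical examples. Part (a) below is a case of uniform
cyclotomy \cite{bmw}, and part (b) can be found in \cite{ck}.

\begin{thm}\label{classical}
(a). Let $q$ be a prime power. Each of the $q+1$ cosets
$C_0,\ldots,C_q$ of the subgroup of index $q+1$ in $\Ff_{q^4}^*$ is
an $\NL_{q-1}(q^2)$ set in $(\Ff_{q^4},+)$.

\noindent (b). The nonzero singular vectors of a nonsingular elliptic
quadratic form on $\Ff_2^{2m}$ form an $\NL_{2^{m-1}-1}(2^m)$ set.
\end{thm}

By Lemma~\ref{congruence}, a union of $j$ of the cosets in (a) is an
$\NL_{j(q-1)}(q^2)$ set, for every $0\le j\le q+1$.

\subsection{Switches}

In this subsection $G=\Ff_2^{2m}$, $n=2^m$ and $m\ge2$. Define
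\begin{align*}
\Lambda&=\{f:G\to\Z\mid \chi(f)\in n\Z\mbox{ for every character }\chi\},\\
\Lambda_0&=\{f\in\Lambda\mid f(0)=0,\ \textstyle\sum_x f(x)=0\}.
\end{align*}
The lattice $\Lambda$ is a form of the Barnes--Wall lattice
\cite{bw}, although we will use no facts about it without proof. A
{\em switch} is a function
$$(x+W)-(y+W),$$
where $W$ is a subspace of dimension $m-1$ and the three cosets $W$,
$x+W$, $y+W$ are distinct. Its character values are $0$ and $\pm n$,
so it lies in $\Lambda_0$. The group $\GL(G)$ is transitive on
switches, since $x$ and $y$ are linearly independent modulo $W$.

\begin{lemma}\label{lattice}
The switches generate $\Lambda_0$.
\end{lemma}

\begin{proof}
We first find generators for $\Lambda$. For
$I\subseteq\{1,\ldots,2m\}$ let $H_I$ be the span of the corresponding
unit vectors. By triangularity, the $H_I$ form a $\Z$-basis of the
integer functions on $G$, and their annihilators $H_I^\perp$ form a
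$\Z$-basis of the integer functions on the character group. The value
$\chi(H_I)$ is $2^{|I|}$ on $H_I^\perp$ and $0$ elsewhere. So
$\sum c_IH_I$ lies in $\Lambda$ if and only if $n$ divides every
$2^{|I|}c_I$. Hence $\Lambda$ is generated by subspaces of dimension
at least $m$ and by functions $2^{m-d}H$ with $\dim H=d<m$.

A generator of the first kind is a sum of cosets of an
$m$-dimensional subspace. For one of the second kind, choose
$U\supset H$ of dimension $m$. Adding the characters of $U/H$ gives
$$2^{m-d}H=U+\sum_W(2W-U),$$
where $W$ runs over the hyperplanes of $U$ that contain $H$. Thus
$\Lambda$ is generated by the cosets of $m$-dimensional subspaces and
the functions $2W$ with $\dim W=m-1$.

Now work modulo the group generated by the switches. We use the fact
that two subspaces of equal dimension can be joined by a chain of
such subspaces in which consecutive members meet in codimension one.

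If two $m$-dimensional subspaces meet in dimension $m-1$, then their
difference is a switch. So all $m$-dimensional subspaces are
congruent to one of them, say $U_0$.

For fixed $W$ of dimension $m-1$, all cosets $x+W\ne W$ are congruent
to one another; denote their class by $w(W)$. If $W$ is a hyperplane
of $U$, then every coset $x+U\ne U$ has class $2w(W)$. Therefore
$2w(W)$ is the same for all hyperplanes of $U$, and hence for all
$W$. It is the class of a fixed coset $x_0+U_0\ne U_0$.

Finally, if $U=W\cup(x+W)$ has dimension $m$, then
$$2W=2U-2(x+W)\equiv 2U_0-(x_0+U_0).$$

So every $f\in\Lambda$ is congruent to $sU_0+t(x_0+U_0)$ for some
integers $s$ and $t$. If $f\in\Lambda_0$, then $f(0)=0$ forces $s=0$,
and $\sum_xf(x)=0$ forces $t=0$.
\end{proof}

We say that an integer $a$ with $1\le a\le n-1$ is {\em flexible for
$n$} if

\noindent (i). $G$ contains an $\NL_a(n)$ set and an $\NL_{a-1}(n)$
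set, and

\noindent (ii). for $r=a$ or $r=a-1$, there are two $\NL_r(n)$ sets
in $G$ whose difference is a switch.

\begin{lemma}\label{seeds}
The integer $n/2$ is flexible for every $n=2^m\ge4$. The integers
$1$, $2$ and $3$ are flexible for $4$.
\end{lemma}

\begin{proof}
On $G=\Ff_2^m\times\Ff_2^m$ take the elliptic form
$$\Phi(x,y)=x_1^2+y_1^2+x_1y_1+\cdots+x_my_m.$$
By Theorem~\ref{classical}(b), the values of $\Phi$ divide $G^*$ into
an $\NL_{n/2-1}(n)$ set and an $\NL_{n/2}(n)$ set. On the coset
$y=(0,1,0,\ldots,0)$ we have $\Phi=x_1+x_2$. So each of the two sets
contains half of this coset, and exchanging the two halves changes
each set by a switch. By Lemma~\ref{congruence} the new sets have the
same parameters as the old ones. Thus (ii) holds for both $r=n/2-1$
and $r=n/2$. For $n=4$ the sets $\emptyset$ and $G^*$ supply the
remaining values $r=0$ and $r=3$.
\end{proof}

\section{Construction of Partial Difference Sets with New Parameters}

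Our first result holds in every characteristic.

\begin{thm}\label{mainA}
Let $q$ and $Q$ be powers of a prime $p$, and put $N=q^2Q$. Let $j$
and $h$ be positive integers with
$$jQ=hq^2\quad\mbox{and}\quad j+h\le q+1 .$$
Then the elementary abelian group of order $N^2$ contains an
$\NL_r(N)$ set with $r=h(q-1)(q^2+1)$.
\end{thm}

\begin{cor}\label{count}
Let $N=p^m$ with $m\ge3$. Every real number in $[0,N-1]$ lies within
$p^{9/4}N^{3/4}$ of an integer $r$ for which $\Z_p^{2m}$ contains an
$\NL_r(N)$ set. In particular there are at least $c_pN^{1/4}$ such
integers, where $c_p>0$ depends only on $p$.
\end{cor}

Our second result builds a new value of $r$ with a prescribed leading
part $a$ and a prescribed remainder $b$.

\begin{thm}\label{mainB}
Let $n=2^m\ge4$, let $a$ be flexible for $n$, and suppose that
$\Ff_2^{2m}$ contains an $\NL_b(n)$ set. Then for every sufficiently
large power $Q$ of $2$, the elementary abelian group of order
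$(nQ)^2$ contains an $\NL_r(nQ)$ set with
$$r=(Q-1)a+b .$$
If $b$ is also flexible for $n$, then $r$ is flexible for $nQ$ for
every sufficiently large $Q$.
\end{thm}

For a rational number $\alpha$, let $\Delta(\alpha)$ be the set of
integers $i$ such that the elementary abelian group of order $N^2$
contains an $\NL_{\alpha N+i}(N)$ set for all sufficiently large
powers $N$ of $2$. Each element of $\Delta(\alpha)$, $0<\alpha<1$,
gives an infinite family of strongly regular graphs.

\begin{cor}\label{offsets}
If $m\ge2$ and $\Ff_2^{2m}$ contains an $\NL_b(2^m)$ set, then
$b-2^{m-1}\in\Delta(1/2)$. In particular $\Delta(1/2)$ contains every
integer from $-6$ to $5$, and for $x\ge2$ it contains at least
$\sqrt{x/2}$ integers of absolute value at most $x$.
\end{cor}

\begin{cor}\label{slopes}
The set $\Delta(\alpha)$ is infinite for infinitely many
$\alpha\in(0,1)$, including $\alpha=1/4$, $1/2$ and $3/4$.
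\end{cor}

The negative Latin square type sets of \cite{dx} have $r=N/4-1$, so
they lie on one of infinitely many parallel lines of realizable
parameters.

Both theorems will follow from the next lemma. It reduces the
construction to a covering problem in the smaller group.

\begin{lemma}\label{product}
Let $G$ be an abelian group of order $n^2$, let $Q$ be a prime power,
and let $a$ be an integer for which $c=aQ/n$ is an integer. Suppose
that each of $D_0,\ldots,D_Q$ is an $\NL_a(n)$ set or an
$\NL_{a-1}(n)$ set in $G$, that $E$ is an $\NL_b(n)$ set in $G$, and
that
\begin{equation}\label{cover}
D_0+D_1+\cdots+D_Q=cG^*+E .
\end{equation}
Put $D_i^+=D_i$ if $D_i$ has parameter $a$, and $D_i^+=D_i\cup\{0\}$
if it has parameter $a-1$. Let $U_0,\ldots,U_Q$ be the lines through
the origin of $V=\Ff_Q^2$. Then
$$D=(E\times\{0\})\ \cup\ \bigcup_{i=0}^Q\,(D_i^+\times U_i^*)$$
is an $\NL_r(nQ)$ set in $G\times V$, where $r=(Q-1)a+b$.
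\end{lemma}

\begin{proof}
Suppose that $t$ of the sets $D_i$ have parameter $a-1$. Counting the
elements in (\ref{cover}) and dividing by $n+1$, we get
$(Q+1)a-t=c(n-1)+b$. Since $cn=aQ$, this says that $t=a+c-b$.
Therefore
\begin{equation}\label{coverplus}
\sum_{i=0}^QD_i^+=cG+E+(a-b)\{0\}.
\end{equation}
Let $\chi$ and $\psi$ be characters of $G$ and $V$, and put
$S=\sum_i\chi(D_i^+)$. The sum $\psi(U_i^*)$ is $Q-1$ if $\psi$ is
principal on $U_i$, and it is $-1$ otherwise. Hence
\begin{equation}\label{sum}
(\chi\otimes\psi)(D)=\chi(E)-S+Q\sum_{i:\ \psi|_{U_i}=1}\chi(D_i^+).
\end{equation}
The last sum equals $S$ if $\psi$ is principal. Otherwise it has
exactly one term.

Suppose first that $\chi$ is nonprincipal. By (\ref{coverplus}),
$S=\chi(E)+a-b$, so $\chi(E)-S=b-a$ and $S\in\{a,a-n\}$. Every
$\chi(D_i^+)$ also lies in $\{a,a-n\}$. So for every $\psi$, the value
of (\ref{sum}) is $b-a+Qa=r$ or $r-nQ$.

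Now let $\chi$ be principal. By (\ref{coverplus}),
$$S=aQn+bn+a,\qquad \chi(E)-S=b-a-aQn .$$
We also have $|D_i^+|=an+a$ or $an+a-n$. For nonprincipal $\psi$, the
value of (\ref{sum}) is again $r$ or $r-nQ$. For principal $\psi$ we
get
$$|D|=b-a-aQn+Q(aQn+bn+a)=r(nQ+1).$$
Since $(0,0)\notin D$, the lemma follows.
\end{proof}

For Theorem~\ref{mainA} we can write down a solution of (\ref{cover}).
For Theorem~\ref{mainB} the set $E$ is arbitrary, and we obtain a
solution by rounding a fractional covering and correcting the error
with switches.

\begin{lemma}\label{covering}
Let $G=\Ff_2^{2m}$ and $n=2^m\ge4$. Let $a$ be flexible for $n$, and
let $E$ be an $\NL_b(n)$ set in $G$. For every sufficiently large
power $Q$ of $2$, equation (\ref{cover}) has a solution
$D_0,\ldots,D_Q$ as in Lemma~\ref{product}, in which every $\NL_a(n)$
set and every $\NL_{a-1}(n)$ set of $G$ occurs.
\end{lemma}

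\begin{proof}
Let $\cA$ and $\cB$ be the collections of all $\NL_a(n)$ sets and all
$\NL_{a-1}(n)$ sets in $G$. They are nonempty and invariant under
$\GL(G)$, which is transitive on $G^*$. So the average of the members
of $\cA$ is $\frac{a}{n-1}G^*$, and the average of the members of
$\cB$ is $\frac{a-1}{n-1}G^*$. By condition (ii) and transitivity on
switches, every switch is a difference of two members of $\cA$ or of
two members of $\cB$.

Let $Q\ge n$, $c=aQ/n$ and $t=a+c-b$, so that
\begin{equation}\label{total}
(Q+1-t)a+t(a-1)=c(n-1)+b .
\end{equation}
Since $0<a<n$, both $t$ and $Q+1-t$ tend to infinity with $Q$. Give
each $D\in\cA$ the weight $y_D=(Q+1-t)/|\cA|$, and each $D\in\cB$ the
weight $y_D=t/|\cB|$. By (\ref{total}),
$$\sum_{D\in\cA\cup\cB}y_DD=\Big(c+\frac b{n-1}\Big)G^* .$$
Choose integers $z_D$ with $|z_D-y_D|\le1$ whose sum over $\cA$ is
$Q+1-t$ and whose sum over $\cB$ is $t$. Consider the error
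$$f=cG^*+E-\sum_{D\in\cA\cup\cB}z_DD .$$
Clearly $f(0)=0$, and (\ref{total}) gives $\sum_xf(x)=0$. For
nonprincipal $\chi$, it also gives
$$\chi(f)\equiv-c+b-\big(c(n-1)+b\big)\equiv0\pmod n .$$
Thus $f\in\Lambda_0$. Moreover $|f(x)|\le1+|\cA|+|\cB|$ for all $x$,
so $f$ belongs to a finite subset of $\Lambda_0$ that does not depend
on $Q$.

By Lemma~\ref{lattice}, $f$ is a sum of at most $M$ switches, where
$M$ does not depend on $Q$. Write each of these switches as $D'-D''$,
with $D'$ and $D''$ both in $\cA$ or both in $\cB$. For each one, add
$1$ to $z_{D'}$ and subtract $1$ from $z_{D''}$. The new integers
$z_D$ still have sum $Q+1$, and now $\sum z_DD=cG^*+E$. They satisfy
$z_D\ge y_D-1-M$, so they are all positive when $Q$ is large. Listing
each $D$ exactly $z_D$ times gives the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
We apply Lemma~\ref{product} with $G=\Ff_{q^4}$, $n=q^2$ and
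$a=j(q-1)$. Here $c=aQ/n=h(q-1)$. Read the indices of the cosets in
Theorem~\ref{classical}(a) modulo $q+1$, and put
$$D_i=C_{ij}\cup C_{ij+1}\cup\cdots\cup C_{ij+j-1},\qquad 0\le i\le Q.$$
Each $D_i$ is an $\NL_a(n)$ set. Together they run through
$$j(Q+1)=hq^2+j=c(q+1)+(h+j)$$
consecutive indices. Since $h+j\le q+1$, equation (\ref{cover}) holds
with $E=C_0\cup\cdots\cup C_{h+j-1}$, which has parameter
$b=(h+j)(q-1)$. The resulting value of $r$ is
$$(Q-1)a+b=(q-1)(jQ+h)=h(q-1)(q^2+1),$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Let $k=\lceil m/4\rceil$ and $s=4k-m$, and put $q=p^k$ and
$Q=p^{m-2k}\ge p$. Write
$$d=\frac{q^4-1}{q+1}<q^3\le p^{9/4}N^{3/4},\qquad
H=\Big\lfloor\frac{q+1}{p^s+1}\Big\rfloor .$$
Theorem~\ref{mainA} with $j=hp^s$, together with the empty set, gives
$r=hd$ for $0\le h\le H$. Since
$$(H+1)d>\frac{p^sN-1}{p^s+1}\ge\frac{N-1}2,$$
every number in $[0,(N-1)/2]$ is within $d$ of one of these values.
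Complements take care of the other half of the interval. The number
of values is therefore at least $(N-1)/(2d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The first assertion follows from Lemmas~\ref{covering}
and~\ref{product}.

Suppose that $b$ is flexible. The first assertion, applied to $b$ and
to $b-1$, gives condition (i) for $r$. For (ii), choose sets $E$ and
$E'$ with a common parameter in $\{b-1,b\}$ such that
$$E'-E=\sigma=(x+W)-(y+W)$$
is a switch. Since $a$ is flexible and $\GL(G)$ is transitive on
switches, there are sets $A$ and $A'$ with a common parameter in
$\{a-1,a\}$ and $A'-A=\sigma$. By Lemma~\ref{covering}, equation
(\ref{cover}) for $E$ has a solution with $D_0=A$. Replacing $D_0$ by
$A'$ gives a solution for $E'$. The two sets produced by
Lemma~\ref{product} have a common parameter in $\{r-1,r\}$, and their
difference is
$$\big((x+W)\times U_0\big)-\big((y+W)\times U_0\big).$$
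This is a switch in $G\times V$, because $|W\times U_0|=nQ/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{offsets}]
By Lemma~\ref{seeds} we may take $a=n/2$ in Theorem~\ref{mainB}. With
$N=nQ$ we get $r=N/2+(b-n/2)$.

The values $-1,\ldots,-6$ come, in this order, from
$$(n,b)=(4,1),\ (4,0),\ (16,5),\ (8,0),\ (16,3),\ (32,10).$$
The pairs $(4,1)$ and $(16,3)$ are given by
Theorem~\ref{classical}(a). The pairs $(16,5)$ and $(32,10)$ are given
by Theorem~\ref{mainA} with $q=2$ and $j=1$. Taking complements
replaces $i$ by $-1-i$, which gives $0,\ldots,5$.

Finally, let $q$ be the largest power of $2$ with $q^2/2\le x$, so
that $q>\sqrt{x/2}$. Unions of cyclotomic classes give the $q+2$
values $j(q-1)-q^2/2$, $0\le j\le q+1$, and these lie in $[-x,x]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{slopes}]
Let $a$ be flexible for $n$, and put $\alpha=a/n$.
Theorem~\ref{mainB} with $b=a$ shows that $\alpha n'$ is flexible for
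every large power $n'$ of $2$. Take $n'=q^2$ and apply the theorem
again with $b=j(q-1)$. We find that
$j(q-1)-\alpha q^2\in\Delta(\alpha)$ for $0\le j\le q+1$. As $q$ can
be arbitrarily large, $\Delta(\alpha)$ is infinite. By
Lemma~\ref{seeds} this applies to $\alpha=1/4$, $1/2$ and $3/4$.

For $Q>n$, different pairs $(a,b)$ give different numbers $(Q-1)a+b$.
So if $F$ integers are flexible for $n$, then at least $F^2$ are
flexible for $nQ$ when $Q$ is large. Starting from $F=3$ at $n=4$, we
obtain arbitrarily many values of $\alpha$.
\end{proof}

\noindent{\bf Remarks} (1). Two boundary cases of Theorem~\ref{mainA}
are familiar. For $Q=q^2$ the parameters are those of uniform
cyclotomy in $\Ff_{q^8}$. For $j+h=q+1$ we have $E=G^*$, and the
construction is a product of two partitions of the kind used for
generalized Denniston parameters in \cite{ldhjp} and \cite{sm}. The
count in Corollary~\ref{count} for odd $m$ depends on allowing
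$E\ne G^*$.

(2). Small instances of Theorem~\ref{mainA} outside these two cases
are
$$(N,r)=(2^7,51),\ (2^9,102),\ (2^{11},455),\ (2^{11},910),\
(3^7,656),\ (3^7,1312).$$
The first gives a strongly regular graph with parameters
$(16384,6579,2626,2652)$.

(3). For $0<r<N-1$, the elements of an $\NL_r(N)$ set in
$\Ff_2^{2m}$ are the columns of a generator matrix of a projective
binary code. It has length $r(N+1)$, dimension $2m$, and nonzero
weights $rN/2$ and $(r+1)N/2$. So the results for $p=2$ are also
existence theorems for two-weight codes.

\section{The Davis--Xiang Graphs}\label{graphs}

Let $\Phi$ be a nonsingular quadratic form on $V=\Ff_4^{2\ell}$,
$\ell\ge2$, with polar form $B$. In the affine polar graph of $\Phi$,
distinct vectors $x$ and $y$ are adjacent when $\Phi(x-y)=0$. Davis
and Xiang \cite{dx} constructed PDSs $D_{\ell,j,k}$ in
$\Z_4^{2k}\times\Z_2^{4\ell-4k}$ with the parameters of these graphs.
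They conjectured that for $k>0$ their Cayley graphs are never
isomorphic to the affine polar graphs. (For $\ell=1$ their set is
empty.) The conjecture is a consequence of the following statement,
which does not depend on the particular PDS.

\begin{thm}\label{regular}
Every abelian regular group of automorphisms of the affine polar
graph of $\Phi$ is elementary abelian. Hence no Cayley graph on a
nonelementary abelian group is isomorphic to it.
\end{thm}

We use the known description of the automorphism group (see
\cite{skresanov}). Every automorphism has the form $x\mapsto Lx+y$,
where $L$ is a bijection that is semilinear with respect to a field
automorphism $\theta$, and $\Phi(Lx)=\gamma\Phi(x)^\theta$ for some
$\gamma\in\Ff_4^*$. Attaching a commutative multiplication to an
abelian regular affine group is an idea of Caranti, Dalla Volta and
Sala \cite{cds}.

\begin{proof}
Let $R$ be such a group, and let $\rho_y(x)=L_yx+y$ be its element
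that takes $0$ to $y$. Define $x\cdot y=L_yx-x$. Evaluating
$\rho_x\rho_y=\rho_y\rho_x$ at $0$ gives $x\cdot y=y\cdot x$. The
product is additive in $x$, so it is additive in $y$ as well. That
is,
\begin{equation}\label{additive}
L_{u+y}=L_u+(L_y-1).
\end{equation}
Fix $\omega\in\Ff_4\setminus\Ff_2$. Each $L_y$ is linear or
conjugate-linear, and a map that is both is zero.

Suppose that some $L_u$ is conjugate-linear. The elements of $R$ with
linear $L_y$ form a subgroup of index $2$, so
$K=\{y\mid L_y\mbox{ is linear}\}$ has $|V|/2$ elements. Let $y\in K$.
If $L_{u+y}$ were linear, then $L_u$ would be linear by
(\ref{additive}). So $L_{u+y}$ is conjugate-linear, and
(\ref{additive}) gives $L_y=1$. Then $y\cdot u=u\cdot y=0$, so $L_u$
fixes $y$. But the fixed vectors of a conjugate-linear map form an
additive group $F$ with $F\cap\omega F=\{0\}$. Hence
$|V|/2\le|F|\le|V|^{1/2}$, a contradiction.

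Thus every $L_y$ is linear, and by symmetry the product is
$\Ff_4$-bilinear. The multiplier $\gamma$ defines a homomorphism from
the $2$-group $R$ to $\Ff_4^*$, so it is always $1$. Therefore
$\Phi(x+x\cdot y)=\Phi(x)$, which says that
$$B(x,x\cdot y)+\Phi(x\cdot y)=0 .$$
Replacing $y$ by $\omega y$ multiplies the two terms by $\omega$ and
$\omega^2$. So $B(x,x\cdot y)=0$ for all $x$ and $y$. Polarizing in
$x$ gives $B(z,x\cdot y)=B(x,z\cdot y)$, and with $x=y$ we get
$$B(z,y\cdot y)=B(y,z\cdot y)=B(y,y\cdot z)=0\quad\mbox{for all }z .$$
Since $B$ is nondegenerate, $y\cdot y=0$. Hence
$\rho_y^2(0)=L_yy+y=y\cdot y=0$, and $\rho_y^2=1$ by regularity.
\end{proof}

\section{Future Directions}\label{future}

We end with three questions that the methods above do not answer.

(1). Is $\Delta(1/2)=\Z$? By Corollary~\ref{offsets}, each integer
needs only one example, of any size.

(2). How small can $Q$ be in Theorem~\ref{mainB}? Our proof gives no
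useful bound. If $Q=n$ sufficed for most pairs $(a,b)$ with
$0\le 2a-b\le n+1$, then iterating from $n=4$ could give more values
of $r$ than uniform cyclotomy does.

(3). Can the exponent $1/4$ in Corollary~\ref{count} be raised to
$1/2$ for odd $m$? For $p\ge5$ this will need an idea other than
Theorem~\ref{mainB}. An $\NL_r(p^m)$ set has rational character
values, so it is invariant under $\Ff_p^*$ and $p-1$ divides $2r$.
Two consecutive values of $r$ therefore never occur.

\end{document}
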